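\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Ve}{\mathbb{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hspace*{5pt}\rule{4pt}{7pt}\vspace{1ex}}

\begin{document}

\title{Isothermic submanifolds and Riemannian products in low codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\small Tojeiro classified the conformal immersions of a Riemannian product of dimension at least three whose second fundamental form is adapted to the product net. We remove the adaptedness assumption in codimension $p\le\rho-1$, where $2\rho$ is the largest rank of a curvature endomorphism $R(X,Y)$. Locally on an open dense subset, the only new immersions are compositions of his with a conformally flat hypersurface. The range is optimal, and the result proves a conjecture of Guimar\~aes and Mendon\c ca in local form. We also disprove Moore's 1971 conjecture on isometric immersions of products, and its conformal analogue. In fact, the least codimension of a product can be smaller than that of one of its factors, by an arbitrarily large amount.}

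\section{Introduction}

In reply to a question of Burstall, Tojeiro \cite{to1} extended the notion of an isothermic surface to higher dimensions. His definition has an intrinsic and an extrinsic part: the submanifold must be locally conformal to a Riemannian product, and its second fundamental form must be {\em adapted}, that is, it must vanish on pairs of vectors tangent to different factors. The main theorem of \cite{to1} shows that in dimension $n\ge3$ such a submanifold is assembled from isometric immersions of the factors into space forms. This is the conformal counterpart of Moore's lemma \cite{mo1}, by which an isometric immersion of a product with adapted second fundamental form is an extrinsic product.

The intrinsic assumption has since been relaxed to warped products and to more general metrics \cite{to2,to3,ct}, always keeping the extrinsic one. Here we are concerned with the other half of the definition:\vspace{1ex}

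{\em In which codimensions can the conformal immersions of a Riemannian product be described with no assumption on the second fundamental form?}\vspace{1ex}

For isometric immersions the question goes back to Moore. He proved that adaptedness is automatic for $k$ nonflat factors in codimension $k$ \cite{mo1}, and made the following conjecture (see also \cite{gm}):\vspace{1ex}

{\em If $p_i$ is the least codimension in which $M_i$ can be locally isometrically immersed in Euclidean space, then every isometric immersion of $M_1\times M_2$ with codimension $p_1+p_2$ is an extrinsic product.}\vspace{1ex}

\noindent He confirmed it for factors that have immersions with type number at least two \cite{mo2}. Codimension two was studied in \cite{bdt} and \cite{dt2}, where compositions with flat hypersurfaces appear, and an extrinsic criterion in terms of $s$-nullities was given in \cite{dv}.

The closest earlier work in the conformal case is that of Guimar\~aes and Mendon\c ca \cite{gm}. For $k$ factors of dimension at least two, all but possibly one of them nonflat, they proved that the codimension is at least $k-2$ and that equality forces adaptedness. In codimension $k-1$ they obtained adaptedness if the remaining factor has a plane of zero curvature at every point, or if $k=2$ and the product is nowhere conformally flat. They conjectured that without these extra assumptions the only other possibility is a composition, and suggested that Moore's conjecture has a conformal version.

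We measure the codimension against the integer $\rho$, half the largest rank of a curvature endomorphism of the product metric. It is at least the number of nonflat factors, and can be arbitrarily large for two factors. Our main result, Theorem \ref{thm:main}, says that a conformal immersion with codimension $p\le\rho-1$ is, near any point where it fails to be adapted, the composition of an isothermic immersion with a conformal immersion of an open subset of Euclidean space as a hypersurface. This yields the conjecture of \cite{gm}, locally on an open dense subset. The statement is false for $p=\rho$, for every $\rho\ge2$, even when $p$ is the least possible codimension.

The same proof shows that Moore's conjecture holds if $p_1+p_2\le\rho+1$. In general, however, it is false. For every $m\ge1$ we construct a complete analytic manifold $M_1$ whose least local codimension is exactly $5m+4+\lfloor m/2\rfloor$, whereas $M_1\times\Sf^m$ has a nowhere adapted isometric immersion with codimension $5m+4$ (Theorem \ref{thm:counter}).

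Section 2 recalls the results that we use. In Section 3 we solve the Gauss equation of a product when the normal space has dimension at most $\rho+1$. Section 4 contains the main theorem, its consequences, and the examples showing that it is sharp. The last section is devoted to Moore's conjecture.

\section{Preliminaries}

Manifolds are connected and maps are $C^\infty$. The product net of a Riemannian product $M^n=\Pi_{i=1}^kM_i$, $k\ge2$, is denoted by $(E_1,\dots,E_k)$. We call an immersion of $M^n$ {\em adapted} (at a point) if its second fundamental form satisfies $\a(E_i,E_j)=0$ for $i\ne j$ (at that point). For a bilinear map $\a$, the symbol $\a(A,B)$ stands for the span of its values on $A\times B$. The following is Theorem 5 of \cite{to1}.

\begin{theorem}\label{thm:to}
An adapted conformal immersion $f\colon\Pi_{i=1}^kM_i\to\R^N$ of a Riemannian product of dimension $n\ge3$ is of one of the following types:
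\begin{itemize}
\item[{\em (i)}] an extrinsic product of isometric immersions of the factors, into $\R^N$ or into a sphere $\Sf^N(c)\subset\R^{N+1}$, followed by a homothety and by an inversion or a stereographic projection, respectively;
\item[{\em (ii)}] after relabelling, $f=\Theta\circ(f_1\times g)$, where $f_1\colon M_1\to\Hy^l(-c)$ is isometric, $g\colon\Pi_{i=2}^kM_i\to\Sf^{N-l}(c)$ is an extrinsic product of isometric immersions $f_i$ of the $M_i$ into spheres, and $\Theta$ is a conformal diffeomorphism of $\Hy^l(-c)\times\Sf^{N-l}(c)$ onto the complement of an $(l-1)$-sphere.
\end{itemize}
\end{theorem}

We use the light cone model as in Section 3 of \cite{to1}. Let $\Psi$ be the isometric embedding of $\R^N$ as a hyperplane section of the light cone $\Ve^{N+1}\subset\Les^{N+2}$. A conformal immersion $f\colon M^n\to\R^N$ with conformal factor $\varphi$ has the isometric lift $F=\varphi^{-1}\Psi\circ f$. Conversely, an isometric immersion $F$ into the cone projects along the rays to a conformal immersion $\Cc(F)$. The position vector $F$ is a null normal vector, and the second fundamental form of $F$ in $\Les^{N+2}$ satisfies $\<\a_F(X,Y),F\>=-\<X,Y\>$. By Lemma 4 of \cite{to1},
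\begin{equation}\label{eq:lift}
\a_f(X,Y)=0\iff\a_F(X,Y)\in\R F\qquad\mbox{whenever }X\perp Y.
\end{equation}

Let $V$ be a real vector space and $W$ a space with a nondegenerate inner product. A symmetric bilinear map $\a\colon V\times V\to W$ has the {\em curvature tensor}
$$R(X,Y,Z,T)=\<\a(X,T),\a(Y,Z)\>-\<\a(X,Z),\a(Y,T)\>,$$
and is {\em flat} if $R=0$. For $\eta\in W$ we write $A_\eta=\<\a,\eta\>$ and $A_\eta X=A_\eta(X,\cdot)\in V^*$. We need a basic lemma of Moore \cite{mo3}.

\begin{lemma}\label{le:reg}
If $B\colon V\times V'\to W$ is bilinear and $B(x,\cdot)$ has maximal rank, then $B(V,\ker B(x,\cdot))\subset B(x,V')$. In particular, if $\a$ is flat, $W$ is positive definite and $\a(x,\cdot)$ has maximal rank, then $\ker\a(x,\cdot)=\{v:\a(v,V)=0\}$.
\end{lemma}

For a curvature tensor $R$ put
$$\rho=\tfrac12\max_{X,Y}\ \mbox{rank}\,R(X,Y,\cdot,\cdot).$$
On a Riemannian manifold this defines a lower semicontinuous function. On a Riemannian product, $\rho$ is the sum of the corresponding functions of the factors. The use of this rank as an obstruction to isometric immersions is classical (cf.\ \cite{ma,vi}). We use it in the following form.

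\begin{lemma}\label{le:rank}
Let $S\subset W$ be a subspace such that the kernels of the forms $A_\eta$, $\eta\in S$, contain a common subspace of codimension $c$. Then
$$2\rho\le c+2(\dim W-\dim S).$$
In particular $\dim W\ge\rho$. If $\dim W=\rho$, then $A_\eta$ has rank at least two for all $\eta\ne0$, and $(\eta,\eta')\mapsto A_\eta X+A_{\eta'}Y$ is injective whenever $R(X,Y,\cdot,\cdot)$ has rank $2\rho$.
\end{lemma}
\proof All the covectors $R(X,Y,Z,\cdot)$ lie in the image of the last map, and the image of $S\oplus S$ has dimension at most $c$.\qed

\section{The Gauss equation of a Riemannian product}

In this section $V=V_1\oplus V_2$ is an orthogonal sum of Euclidean spaces, $n=\dim V$, and $\a\colon V\times V\to W$ is symmetric. We assume that either
\begin{itemize}
\item[(E)] $W$ is positive definite, or
\item[(L)] $W$ is Lorentzian, $n\ge3$, and $A_F=-\<\;,\;\>$ for a null vector $F\in W$.
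\end{itemize}
We say that $R$ {\em splits} if it vanishes whenever one argument is in $V_1$ and another is in $V_2$. Then $\rho=\rho_1+\rho_2$, where $\rho_i$ refers to the restriction of $R$ to $V_i$, and
\begin{equation}\label{eq:star}
\<\a(x,Z),\a(y,T)\>=\<\a(x,y),\a(Z,T)\>=\<\a(x,T),\a(y,Z)\>
\end{equation}
for all $x\in V_1$, $y\in V_2$ and $Z,T\in V$.

\begin{proposition}\label{prop:alg}
Suppose that $R$ splits, that $\dim W\le\rho+1$ and that $\a(V_1,V_2)\ne0$. Then $\dim W=\rho+1$ and
$$\a(X,Y)=\a_0(X,Y)+\ell(X)\ell(Y)e,$$
where $e$ is a unit space-like vector, $\ell\in V^*$ is nonzero on both $V_1$ and $V_2$, and $\a_0$ takes values in $e^\perp$ and satisfies $\a_0(V_1,V_2)=0$. In case {\em (L)} we have $e\perp F$.
\end{proposition}
\proof We first observe that $\a(x,V_2)$ is positive definite for every $x\in V_1$. In case (L) it lies in $F^\perp$, so otherwise $F=\a(x,y)$ for some $y\in V_2$. Then $\a(x,\cdot)$ would be injective by (\ref{eq:star}). This would give $n\le\rho+1\le n/2+1$, contrary to $n\ge3$.

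Choose $x,x'\in V_1$ generic, so that $U=\a(x,V_2)$ has the largest possible dimension $r\ge1$ and $\omega=R(x,x',\cdot,\cdot)$ has rank $2\rho_1$. Put
$$D=\ker\a(x,\cdot),\qquad K=D\cap V_2,\qquad S=\a(V_1,V).$$
The space $\a(V_1,K)$ is contained in $U$ by Lemma \ref{le:reg} and orthogonal to $U$ by (\ref{eq:star}), so it vanishes. By (\ref{eq:star}) again, $K\subset\ker A_\eta$ for all $\eta\in S$. Lemma \ref{le:rank}, applied to the restriction of $\a$ to $V_2$, gives
$$2\rho_2\le r+2(\dim W-\dim S).$$
On the other hand, $\omega$ vanishes on $D\times D$, hence on $D_1\times D_1$, where $D_1$ is the projection of $D$ to $V_1$. Thus the codimension $c$ of $D_1$ in $V_1$ is at least $\rho_1$. Altogether,
$$r+\rho_1\le r+c=\dim\a(x,V)\le\dim S\le\rho_1+(\dim W-\rho)+r/2 .$$
It follows that $\dim W=\rho+1$ and $r\le2$. Since $\lfloor1+r/2\rfloor=r$ for $r=1,2$, we also get
$$c=\rho_1,\qquad S=\a(x,V),\qquad\dim S=r+\rho_1 .$$

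Let $L=\a(x',D)\subset S$. For $z\in D$, $y\in V_2$ and $T\in V$ we have $\<\a(x,T),\a(y,z)\>=0$ by (\ref{eq:star}). Hence $\a(y,z)\perp S$, and so
$$\<\a(x',z),\a(y,T)\>=\<\a(x',T),\a(y,z)\>=0 .$$
Thus $L\perp\a(V_2,V)$. In particular $L$ lies in the $\rho_1$-dimensional space $S\cap U^\perp$. The pairing $\omega(z,T)=\<\a(x',z),\a(x,T)\>$ on $D\times V$ has rank at least $2\rho_1-c=\rho_1$. Therefore $L=S\cap U^\perp$, this space is nondegenerate, and
$$W=U\oplus L\oplus S^\perp$$
orthogonally. The $L$-component of $\a$ vanishes on $V_2\times V$, and the $S^\perp$-component vanishes on $V_1\times V$. Consequently the curvature tensor $R_U$ of the $U$-component $\a_U$ splits, and $\a_U$ satisfies (\ref{eq:star}).

The subspace $D'=\ker\a_U(x,\cdot)$ has codimension $r$ and projects onto $V_1$. Equation (\ref{eq:star}) gives $\a_U(D',V)=0$, whence $x\notin D'$. The nullity of $R_U$ contains $D'$. As $R_U$ splits, it also contains the projection $V_1$ of $D'$. Its codimension is therefore at most $r-1\le1$, which forces $R_U=0$.

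Now $\a_0=\a-\a_U$ has curvature tensor $R$ and takes values in $U^\perp$, so $r=1$ by Lemma \ref{le:rank}. Thus $\a_U=(\ell\otimes\ell)e$ with $\ker\ell=D'$ and $e$ a unit vector of $U$, and $\ell$ is nonzero at $x$ and on $V_2$. Finally, $\a_0$ satisfies (E) or (L) with a target of dimension $\rho$. By the first assertion, already proved, $\a_0(V_1,V_2)=0$.\qed

\section{Conformal immersions of Riemannian products}

We can now prove the main result and its isometric version.

\begin{theorem}\label{thm:main}
Let $f\colon M^n=\Pi_{i=1}^kM_i\to\R^{n+p}$, $n\ge3$, be a conformal immersion of a Riemannian product, and let $x$ be a point at which $p\le\rho(x)-1$. Then one of the following holds:
\begin{itemize}
\item[{\em (i)}] $f$ is adapted at $x$.
\item[{\em (ii)}] $p=\rho(x)-1$, and $f=h\circ f_0$ on a product neighborhood $\mathcal U$ of $x$, where $f_0\colon\mathcal U\to\R^{n+p-1}$ is as in Theorem \ref{thm:to} and $h$ is a conformal immersion of an open subset of $\R^{n+p-1}$ into $\R^{n+p}$.
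\end{itemize}
Hence, if $p\le\rho-1$ on a dense subset, then locally on an open dense subset $f$ is either as in Theorem \ref{thm:to} or as in {\em (ii)}. If, moreover, no open subset of $M^n$ has a conformal immersion with codimension $p-1$, then $f$ is globally as in Theorem \ref{thm:to}.
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $f\colon M^n=\Pi_{i=1}^kM_i\to\R^{n+p}$ be an isometric immersion that is not adapted at a point $x$ with $p\le\rho(x)+1$. Then $p=\rho(x)+1$, and near $x$ we have $f=h\circ f_0$, where $f_0$ is an extrinsic product into $\R^{n+p-1}$ and $h$ is an isometric immersion of an open subset of $\R^{n+p-1}$ into $\R^{n+p}$.
\end{theorem}

\noindent{\it Proof of Theorems \ref{thm:main} and \ref{thm:iso}: } Let $F$ be the light cone lift of $f$ in the conformal case, and let $F=f$ in the isometric case. In both cases the normal bundle of $F$ has rank at most $\rho(x)+1$. In view of (\ref{eq:lift}), we may assume that $\a=\a_F$ satisfies $\a(V_1,V_2)\ne0$ at $x$, where $V_1=E_i$ and $V_2=E_i^\perp$ for some $i$. We work in a neighborhood of $x$, which we shrink as needed.

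By semicontinuity, Proposition \ref{prop:alg} applies at all points near $x$. Thus $\rho$ is constant there, $p$ has the stated value, and $\a=\a_0+(\ell\otimes\ell)e$. Since $e$ spans $\a(V_1,V_2)$, both $e$ and $\ell$ can be taken smooth. The orthogonal complement $\Lambda$ of $e$ in the normal bundle has rank $\rho$. Proposition \ref{prop:alg}, applied to $\a_0$ and each splitting $E_j\oplus E_j^\perp$, shows that $\a_0$ is adapted to the whole net.

The spaces $\Lambda_j=\a_0(E_j,E_j)$ are mutually orthogonal by (\ref{eq:star}). By Lemma \ref{le:rank}, the quotient of $\Lambda_j$ by its radical has dimension at least $\rho(M_j)$. These numbers add up to $\rho$, so there is an orthogonal decomposition into nondegenerate subspaces
\begin{equation}\label{eq:Lambda}
\Lambda=\Lambda_1\oplus\cdots\oplus\Lambda_k,\qquad\dim\Lambda_j=\rho(M_j).
\end{equation}

\begin{lemma}\label{le:cod}
The distribution $\ker\ell$ is integrable, and $e$ is constant along its leaves.
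\end{lemma}
\proof Put $\psi(X)=\nabla^\perp_Xe\in\Lambda$. The Codazzi equation for $A_e=\ell\otimes\ell$ gives
\begin{equation}\label{eq:cod}
d\ell(X,Y)\,\ell=A_{\psi(X)}Y-A_{\psi(Y)}X\qquad\mbox{for }X,Y\in\ker\ell.
\end{equation}
Fix $Y\in V_1\cap\ker\ell$ and let $\eta$ be the component of $\psi(Y)$ in $\a_0(V_2,V_2)$. Then $A_\eta$ vanishes on $V_1$, and (\ref{eq:cod}) shows that $A_\eta X=-d\ell(X,Y)\ell$ on $V_2$ for all $X\in\ker\ell$. Since $\ker\ell$ projects onto $V_2$, the form $A_\eta$ has rank at most one. Lemma \ref{le:rank} yields $\eta=0$, and hence $d\ell(X,Y)=0$. The same holds for $Y\in V_2\cap\ker\ell$. These two kinds of vectors $Y$ span a hyperplane of $\ker\ell$, so $d\ell$ vanishes on $\ker\ell$.

For $j=1,2$ choose $X_j,Y_j\in V_j$, not both in $\ker\ell$, such that $R(X_j,Y_j,\cdot,\cdot)$ has maximal rank. After an invertible linear substitution in each pair, we have $\ell(X_1)=1=-\ell(X_2)$ and $\ell(Y_1)=\ell(Y_2)=0$. Then $X=X_1+X_2$ and $Y=Y_1+Y_2$ lie in $\ker\ell$, and $R(X,Y,\cdot,\cdot)$ has rank $2\rho$. The pairs with this property thus form a nonempty open subset of $\ker\ell\times\ker\ell$. For each of them, (\ref{eq:cod}) and Lemma \ref{le:rank} give $\psi(X)=\psi(Y)=0$. So $\psi$, as well as $A_e$, vanishes on $\ker\ell$.\qed

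We may therefore write $\ker\ell=\ker dt$ and $e=e(t)$ for a submersion $t$ with $t(x)=0$. From $\<de,dF\>=-\ell\otimes\ell$ we get $\<e'(t),dF\>=\lambda\,dt$ with $\lambda\ne0$. Let $P_t\colon e(0)^\perp\to e(t)^\perp$ be the linear isometries defined by
$$P_0=\mbox{id},\qquad P_t'v=-\<P_tv,e'(t)\>e(t).$$
Regard $P_t$ as a map into the ambient space, let $P_t^*$ be its adjoint, and put $\nu(t)=P_t^*e'(t)$. The derivative of $P_t^*$ vanishes on $e(t)^\perp$. Hence the form $P_t^*dF$ is closed, and a primitive $F_0$ of it is an isometric immersion into $e(0)^\perp$ whose second fundamental form $P_t^*\a_0$ is adapted. In the conformal case $F\perp e$, so we can and do take $F_0=P_t^*F$, which lies in the light cone.

The map $c=F-P_tF_0$ satisfies $dc=\<F_0,\nu(t)\>e\,dt$. Thus $c$ and $\kappa=\<F_0,\nu(t)\>$ are functions of $t$, and $c'=\kappa e$. Both vanish in the conformal case. Differentiating the definition of $\kappa$ gives $\<F_0,\nu'\>-\kappa'=-\lambda\ne0$. By the implicit function theorem, the equation
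$$\<v,\nu(T)\>=\kappa(T)$$
defines a smooth function $T(v)$ near $F_0(x)$ with $T\circ F_0=t$. Set
$$H(v)=P_{T(v)}v+c(T(v)).$$
Then $dH=P_T+(\kappa(T)-\<v,\nu(T)\>)e\,dT=P_T$. So $H$ is an isometric immersion, and $F=H\circ F_0$.

In the isometric case $F_0$ is an extrinsic product by the main lemma of \cite{mo1}, and we take $f_0=F_0$ and $h=H$. In the conformal case $H$ is homogeneous of degree one and $\<H(v),H(v)\>=\<v,v\>$. Choose a Euclidean model $\Psi_0$ through $F_0(x)$ in the light cone of $e(0)^\perp\cong\Les^{n+p+1}$. Then $f=h\circ f_0$ for $f_0=\Cc(F_0)$ and $h=\Cc(H\circ\Psi_0)$, and $f_0$ is adapted by (\ref{eq:lift}). The last assertions of Theorem \ref{thm:main} follow because the set where $p\le\rho-1$ is open and the set where $f$ is adapted is closed.\qed

\begin{corollary}\label{cor:k}
Let $f\colon M^n=\Pi_{i=1}^kM_i\to\R^{n+p}$, $p\le k-1$, be a conformal immersion, and suppose that no $M_i$ has a flat open subset. Then each point of an open dense subset has a product neighborhood on which one of the following holds:
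\begin{itemize}
\item[{\em (i)}] $f$ is as in Theorem \ref{thm:to}.
\item[{\em (ii)}] $p=k-1$, the factors have constant curvatures $c_i\ne0$ with $\sum1/c_i=0$, and $f=h\circ f_0$. Here $f_0$ has codimension $k-2$ and is as in Theorem \ref{thm:to}-{\em (ii)} with all $f_i$ local isometries, and $h$ is a conformal immersion of an open subset of $\R^{n+k-2}$.
\end{itemize}
If some factor has no open subset of constant curvature, then $f$ is globally as in Theorem \ref{thm:to}.
\end{corollary}
\proof We have $\rho\ge k$ on an open dense subset. Near a point of it where $f$ is not adapted, $\rho=k=p+1$ and each $\Lambda_i$ in (\ref{eq:Lambda}) is a line. Since $A_F=-\<\;,\;\>$, we get $\a_0=\<\;,\;\>\eta_i$ on $E_i$, with $\<\eta_i,F\>=-1$. So all sectional curvatures of $M_i$ equal $c_i=\<\eta_i,\eta_i\>\ne0$, and $F=-\sum\eta_i/c_i$. As $F$ is null, $\sum1/c_i=0$. Each $c_i$ is a function on $M_i$, so all of them are constant. In Theorem \ref{thm:to}, type (i) has codimension at least $k-1$, and type (ii) has codimension at least $k-2$ plus the sum of the codimensions of the $f_i$. This identifies $f_0$.\qed

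\begin{remark}{\em In the conjecture stated in the last section of \cite{gm}, one factor is only required to have dimension at least two. Over an open subset where that factor is flat, $f$ is adapted by Theorem B of \cite{gm}. Over an open subset where it has no flat points, Corollary \ref{cor:k} applies. So the conjectured alternative holds locally on an open dense subset.}
\end{remark}

We say that a Riemannian manifold has {\em class} $p$ if each point has a neighborhood that can be isometrically immersed in Euclidean space with codimension $p$, and no nonempty open subset can be so immersed with smaller codimension.

\begin{corollary}\label{cor:moore}
Let $M_i$ have class $p_i$, and suppose that $\sum p_i\le\rho+1$ on a dense subset of $\Pi M_i$. Then every isometric immersion of $\Pi M_i$ with codimension $\sum p_i$ is an extrinsic product.
\end{corollary}
\proof Otherwise Theorem \ref{thm:iso} would produce a local extrinsic product with codimension $\sum p_i-1$.\qed

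Nonflat hypersurfaces, and more generally the factors considered in \cite{mo2}, satisfy $p_i=\rho(M_i)$. We next show that the range in Theorem \ref{thm:main} and Corollary \ref{cor:k} cannot be enlarged.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$ there are a product $M^{2k}$ of $k$ surfaces of positive curvature, for which $\rho=k$, and a conformal immersion $f\colon M^{2k}\to\R^{3k}$ that is nowhere adapted. No open subset of $M^{2k}$ has a conformal immersion with codimension less than $k$. In particular, $f$ is nowhere a composition as in Theorem \ref{thm:main}.
\end{theorem}
\proof Consider the following open subsets of an ellipsoid of revolution in $\R^2\times\R$:
\begin{align*}
M_1&=\{(x_1,u):\|x_1\|^2+u^2/2=1,\ 0<u<1\},\\
M_2&=\{(x_2,v):\|x_2\|^2+v^2/2=1,\ -1<v<0\}.
\end{align*}
For $i\ge3$ let $M_i$ be the unit sphere, with position vector $x_i\in\R^3$. Put $s=(u+v)/\sqrt2$ and $w=(u-v)/\sqrt2>0$. Define unit speed curves in $\R^2$ and $\Les^2$ by
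$$\beta(w)=\frac w{\sqrt2}(\cos\log w,\sin\log w),\qquad\gamma(s)=r(s)(\sinh\theta(s),\cosh\theta(s)),$$
where $r^2=k-s^2/2$ and $r\theta'=\sqrt{1+r'^2}$. Since $ds^2+dw^2=du^2+dv^2$, the map
$$F=(x_1,\dots,x_k,\beta(w),\gamma(s))$$
is an isometric immersion of $M^{2k}$ into $\Les^{3k+2}$. Moreover,
$$\<F,F\>=k-(u^2+v^2)/2+w^2/2-(k-s^2/2)=0 .$$
For $X\in E_1$ and $Y\in E_2$ we have $\a_F(X,Y)=\frac12du(X)dv(Y)(0,\dots,0,-\beta'',\gamma'')$. As $du$, $dv$, $\beta''$ and $x_1$ never vanish, $f=\Cc(F)$ is nowhere adapted by (\ref{eq:lift}). Here the point at infinity is any ray missed by $F$.

By Corollary \ref{cor:k}, a conformal immersion of an open product subset with codimension less than $k$ would be as in Theorem \ref{thm:to}. But an extrinsic product into Euclidean space has codimension at least $k$. The other types have codimension at least $(k-2)+2$, because neither $M_1$ nor $M_2$ is anywhere locally isometric to a space form.\qed

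Rotating a surface that does not split, as done here, is also the mechanism behind the exceptional case of the main theorem of \cite{dt2}.

\section{Moore's conjecture}

Theorem \ref{thm:sharp} shows that a conformal immersion of a product in the least possible codimension need not be adapted. We now prove that the isometric statement fails as well, and that the class of a product is not even bounded below by the classes of its factors.

\begin{theorem}\label{thm:counter}
For every $m\ge1$ there is a complete real analytic Riemannian manifold $M_1$ of class $5m+4+\lfloor m/2\rfloor$ such that $M_1\times\Sf^m$ has a nowhere adapted analytic isometric immersion into Euclidean space with codimension $5m+4$.
\end{theorem}

For $m=1$ the codimension is exactly the sum of the classes of the factors. For $m\ge2$ it is smaller than the class of $M_1$.

The immersion will be a partial tube, in the sense of \cite{cw}, over a ruled submanifold whose rulings are the orthogonal complements of osculating spaces (for ruled submanifolds of this kind, cf.\ \cite{df}). Put $q=m+1$ and $\delta=36q^2$. Define
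$$\phi(x)=\frac1{\delta+1}\big(e^{i\<a,x\>}\big)_{a\in\{0,\dots,\delta\}^2},\qquad x\in\R^2,$$
a map into the unit sphere of $\R^{N_0}=\mathbb C^{(\delta+1)^2}$. Its partial derivatives $\pa^I\phi$, $|I|\le\delta$, are linearly independent at every point, because a polynomial of degree at most $\delta$ that vanishes on $\{0,\dots,\delta\}^2$ is zero. In $\R^N=\R^{N_0}\otimes\R^q$ consider the subspaces
$$\Xi_j(x)=\mbox{span}\{\pa^I\phi(x)\otimes y:|I|\le j,\ y\in\R^q\},\qquad\Xi_{-1}=0.$$
For $j\le\delta$ we identify $\Xi_j/\Xi_{j-1}$ with the homogeneous $\R^q$-valued polynomials of degree $j$ in $t_1,t_2$, and call the class of a vector its {\em symbol}. For $j<\delta$, differentiating a section of $\Xi_j$ with respect to $x_i$ multiplies its symbol by $t_i$. Let
$$M_1=\{(x,w)\in\R^2\times\R^N:w\perp\Xi_2(x)\},$$
with the metric $\|d\phi\|^2+\|dw\|^2$. This is a closed analytic submanifold of a Euclidean space, of dimension $n_1=N-6q+2$. Define
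$$f\colon M_1\times\Sf^m\to\R^N,\qquad f(x,w,y)=w+\phi(x)\otimes y .$$
Since $w\perp\Xi_2$, we have $dw\perp\Xi_1$. So the three terms of $df=dw+d\phi\otimes y+\phi\otimes dy$ are mutually orthogonal, and $f$ is isometric. Its codimension is $6q-2-m=5m+4$. It is nowhere adapted, for $\a_f(X,Y)=d\phi(X)\otimes Y$ if $X\in E_1$ and $Y\in E_2$.

It remains to show that the least dimension of a Euclidean space in which $M_1$ can be locally immersed is $N-\lfloor q/2\rfloor$. The sphere $\Sf^m$ contains a flat torus of dimension $\lfloor q/2\rfloor$, so this dimension is attained by repeated use of the next lemma.

\begin{lemma}\label{le:flat}
If a neighborhood of $(z_0,0)$ in a Riemannian product $M\times\R$ has an isometric immersion $G$ into $\R^l$, then a neighborhood of $z_0$ in $M$ has one into $\R^{l-1}$.
\end{lemma}
\proof Assume $G(z_0,0)=0$ and let $a=-\pa_tG(z_0,0)$. The equation $\<G(z,t),a\>=t$ defines a function $t(z)$ near $z_0$. The map $z\mapsto G(z,t(z))$ induces the metric of $M$ plus $dt^2$, and its component along the unit vector $a$ is $t(z)$. Hence its projection to $a^\perp$ is isometric.\qed

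The proof of Theorem \ref{thm:counter} is completed by the following lower bound.

\begin{proposition}\label{prop:lower}
If $g\colon\mathcal U\to\R^{N'}$ is an isometric immersion of a nonempty open subset of $M_1$, then $N'\ge N-q/2$.
\end{proposition}
\proof We may assume that $N'\le N$. We shrink $\mathcal U$ so that the finitely many families of subspaces considered below, and their intersections with the $\Xi_j$, have constant rank. Ordinary derivatives of vector valued functions are denoted by $\pa_X$, and $\pa_XQ$ stands for the derivatives of the sections of a bundle $Q$.

Let $\a$ and $\a^0$ be the second fundamental forms of $g$ and of $g^0=f(\cdot,y_0)$, for a fixed $y_0\in\Sf^m$. Let $\Delta$ be the distribution tangent to the fibers of $M_1\to\R^2$. We identify it with $\Xi_2^\perp\subset\R^N$ by means of $dg^0$. The fibers are mapped by $g^0$ onto affine subspaces, so they are totally geodesic and $\a^0(\Delta,\Delta)=0$. Comparing the Gauss equations of $g$ and $g^0$, we find for $u,v,w\in\Delta$ and arbitrary $X,Y$ that
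\begin{gather}
\<\a(X,u),\a(v,w)\>\ \mbox{ is symmetric in }u,v,w,\label{eq:g1}\\
\<\a(X,u),\a(Y,v)\>-\<\a(X,Y),\a(u,v)\>=\<\a^0(X,u),\a^0(Y,v)\>.\label{eq:g2}
\end{gather}
In particular $\a$ is flat on $\Delta$. Let
$$\Delta_0=\{v\in\Delta:\a(v,\Delta)=0\},\qquad r=\dim\Delta-\dim\Delta_0 .$$
By Lemma \ref{le:reg}, $r\le\dim\a(\Delta,\Delta)\le N'-n_1\le6q-2$. We shall prove that
\begin{equation}\label{eq:two}
N'\ge N-r\qquad\mbox{and}\qquad N'\ge N-q+r .
\end{equation}
The proposition follows by adding these inequalities.

Endow $\R^N\oplus\R^{N'}$ with the difference $\lla\;,\;\rra$ of the two inner products. An isotropic subspace projects injectively to both summands. For $v\in\Delta$ put $\hat v=(v,dg(v))$. For sections $u,v$ of $\Delta$ we have $\lla\hat v,\hat u\rra=0=\lla\pa_X\hat v,\hat u\rra$. If $v\in\Gamma(\Delta_0)$, then also $\lla\pa_X\hat v,\pa_Y\hat u\rra=0$ by (\ref{eq:g2}). Therefore
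\begin{equation}\label{eq:order2}
\lla D\hat v,\hat u\rra=0\qquad\mbox{for }v\in\Gamma(\Delta_0),\ u\in\Gamma(\Delta),
\end{equation}
and every scalar differential operator $D$ of order at most two. Moreover, at any point,
\begin{equation}\label{eq:hat}
\pa_X\hat v=\widehat{\pa_Xv}\qquad\mbox{if }v\in\Gamma(\Delta_0)\mbox{ and }\pa_Xv\in\Delta .
\end{equation}
Indeed, in that case $\nabla_Xv=\pa_Xv$ and $\a^0(X,v)=0$, whence $\a(X,v)=0$ by (\ref{eq:g2}).

Let $Q\supset\Xi_2$ be the orthogonal complement of $\Delta_0$ in $\R^N$, so that $Q/\Xi_2$ has rank $r$. Define
\begin{gather*}
Q^+=Q+\mbox{span}\{\pa_ZQ:Z\in\Delta\},\qquad\Delta_1=(Q+\Xi_3)^\perp\subset\Delta_0,\\
\Hc=\{Y\in T\mathcal U:\pa_YQ\subset Q+\Xi_3\}=\{Y\in T\mathcal U:\pa_Y\Delta_1\subset\Delta_0\}.
\end{gather*}

\begin{lemma}\label{le:H}
We have $\Hc+\Delta=T\mathcal U$ and $Q^+\cap\Xi_4=\Xi_2$, and $\Hc$ is integrable.
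\end{lemma}
\proof Let $v\in\Gamma(\Delta_1)$. Since $v\perp\Xi_3$, all first derivatives of $v$ lie in $\Delta$. As just seen, this gives $\nabla v=\pa v$ and $\a(v,\cdot)=0$. The Codazzi equation becomes $\a(\pa_Yv,Z)=\a(\pa_Zv,Y)$.

At a given point choose $w\in\Delta$ such that $\a(w,\cdot)|_\Delta$ has maximal rank, so that its kernel is $\Delta_0$. Any tangent vector can be changed by an element of $\Delta$ into a vector $Y$ with $\a(Y,w)\perp\a(\Delta,w)$. For such $Y$ and all $u\in\Delta$, the Codazzi equation and (\ref{eq:g1}) give
\begin{align*}
\<\a(\pa_Yv,w),\a(w,u)\>&=\<\a(Y,\pa_wv),\a(w,u)\>=\<\a(Y,w),\a(\pa_wv,u)\>\\
&=\<\a(Y,w),\a(\pa_uv,w)\>=0 .
\end{align*}
Taking $u=\pa_Yv$ we obtain $\pa_Yv\in\Delta_0$. Thus $Y\in\Hc$, which proves the first assertion.

Now let $Y\in\Gamma(\Hc)$ project to $\pa/\pa x_1$. If $Z\in\Gamma(\Delta)$, then $[Y,Z]\in\Gamma(\Delta)$, and $\pa_Z$ preserves each $\Xi_j$. From $\pa_Y\pa_Z=\pa_Z\pa_Y+\pa_{[Y,Z]}$ we get
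$$\pa_YQ^+\subset Q^++\Xi_3 .$$
Suppose that $Q^+\cap\Xi_j$ has a section with nonzero symbol, where $3\le j<\delta$. Differentiating it along $Y$ and subtracting a section of $\Xi_3$, we obtain such a section of $Q^+\cap\Xi_{j+1}$. So if $Q^+\cap\Xi_4\ne\Xi_2$, then $Q^+/\Xi_2$ has rank at least $\delta-3$.

On the other hand, $\Delta_0$ is the relative nullity distribution of the restrictions of $g$ to the fibers, so it is totally geodesic. This means that $\pa_ZQ\subset Q$ for $Z\in\Delta_0$. Hence $Q^+/Q$ is spanned by the values of a bilinear map on $(\Delta/\Delta_0)\times(Q/\Xi_2)$. The rank of $Q^+/\Xi_2$ is therefore at most $r+r^2\le(6q-2)(6q-1)<\delta-3$. This proves the second assertion.

Finally, let $Y,Y'\in\Gamma(\Hc)$, and write $[Y,Y']=Y''+Z$ with $Y''\in\Hc$ and $Z\in\Delta$. Since $\pa_{[Y,Y']}Q\subset Q+\Xi_4$, we have $\pa_ZQ\subset(Q+\Xi_4)\cap Q^+=Q$. So $Z\in\Hc$.\qed

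By the lemma, a leaf of $\Hc$ contains a surface $\Sigma$ on which $x_1,x_2$ are coordinates. In the next two lemmas all bundles are restricted to $\Sigma$, and derivatives are taken along constant vector fields in these coordinates.

\begin{lemma}\label{le:Q}
There are bundles $Q=Q_2\supset Q_1\supset Q_0\supset Q_{-1}$ such that $Q_j\cap\Xi_4=\Xi_j$ and $Q_j+\Xi_2=Q$, and such that the derivatives of order at most $2-j$ of the sections of $\Delta_0$ span $Q_j^\perp$. In particular, $Q_{-1}$ has rank $r$.
\end{lemma}
\proof Let $0\le j\le2$, and suppose that $Q_j\cap\Xi_4=\Xi_j$ and $\pa_iQ_j\subset Q_j+\Xi_{j+1}$ for $i=1,2$. This holds for $j=2$ by Lemma \ref{le:H}. Let $Q_{j-1}$ be the kernel of the tensor $u\mapsto(\pa_1u,\pa_2u)$ mod $Q_j$, defined on $Q_j$. Then $Q_{j-1}^\perp$ is spanned by the sections of $Q_j^\perp$ and their first derivatives. Looking at symbols, we see that $Q_{j-1}\cap\Xi_4=\Xi_{j-1}$.

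Given $u\in\Gamma(Q_j)$, write $\pa_iu=u_i+\xi_i$ with $u_i\in\Gamma(Q_j)$ and $\xi_i\in\Gamma(\Xi_{j+1})$. Then
$$\pa_1\xi_2-\pa_2\xi_1=\pa_2u_1-\pa_1u_2\in\Xi_{j+2}\cap(Q_j+\Xi_{j+1})=\Xi_{j+1}.$$
So the symbols $\sigma_i$ of $\xi_i$ satisfy $t_1\sigma_2=t_2\sigma_1$, that is, $\sigma_i=t_i\sigma$ for some $\sigma$. If $\xi\in\Gamma(\Xi_j)$ has symbol $\sigma$, then $u-\xi\in Q_{j-1}$. Hence $Q_j=Q_{j-1}+\Xi_j$. In particular $\pa_iQ_{j-1}\subset Q_{j-1}+\Xi_j$, and the induction proceeds.\qed

\begin{lemma}\label{le:iso}
At each point of $\Sigma$, the derivatives of all orders of the maps $\hat v$, $v\in\Gamma(\Delta_0)$, span an isotropic subspace.
\end{lemma}
\proof We show that $\lla\pa^I\hat v,\pa^{J}\hat v'\rra=0$ for all $v,v'\in\Gamma(\Delta_0)$, by induction on $s=|I|+|J|$. The case $s=0$ is clear. Let $s\ge1$ and assume the claim for smaller values. Then a derivative can be moved from one side to the other at the cost of a sign. So it suffices to prove the vanishing of
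$$T(X_1,\dots,X_s;v,v')=\lla\pa_{X_1}\cdots\pa_{X_s}\hat v,\hat v'\rra,$$
which is symmetric in the $X_i$ and, by the induction hypothesis, tensorial in $v$ and $v'$.

Fix a point. For $0\ne X\in\R^2$ let $K_X$ be the space of those $v\in\Delta_0$ that are orthogonal to $\pa_X\Xi_2$. For a section of $\Delta_0$ through such a $v$, the vector $\pa_Xv$ is orthogonal to $\Xi_2$. It is also orthogonal to $Q_1$ by Lemma \ref{le:Q}, so it lies in $\Delta_0$. By (\ref{eq:hat}) and the induction hypothesis, $T(X,X_2,\dots,X_s;v,v')=0$ if $v\in K_X$, and likewise if $v'\in K_X$. Consequently $T(\,\cdots;v,v')=0$ whenever $v\in K_X$ and $v'\in K_{X'}$ with $X,X'$ linearly independent.

Since $Q\cap\Xi_3=\Xi_2$, the space $\Xi_3/\Xi_2$ of cubics embeds in the dual of $\Delta_0$. The annihilator of $K_X$, for $X=(a_1,a_2)$, consists of the cubics divisible by $a_1t_1+a_2t_2$. No nonzero cubic has four pairwise independent linear factors. Hence the spaces $K_X$ for any four distinct directions span $\Delta_0$. Using two disjoint sets of four directions, we conclude that $T=0$.\qed

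By Lemma \ref{le:Q}, the projection to $\R^N$ of this isotropic subspace contains $Q_{-1}^\perp$. This proves the first inequality in (\ref{eq:two}).

For the second, fix a point of $\Sigma$. Let $\Omega$ be spanned by the vectors $\hat u$, $u\in\Delta$, and by the derivatives along $\Sigma$ of order at most two of the maps $\hat v$, $v\in\Gamma(\Delta_0)$. It is isotropic by (\ref{eq:order2}) and Lemma \ref{le:iso}. Its projection to $\R^N$ is $\Xi_2^\perp+Q_0^\perp=\Xi_0^\perp$, so its projection to $\R^{N'}$ has dimension $N-q$. As $\dim\a(\Delta,\Delta)\ge r$, it suffices to show that $\Omega$ is orthogonal to $\mathcal S=\{0\}\oplus\a(\Delta,\Delta)$.

This is clear for the vectors $\hat u$. For the first derivatives of $\hat v$, $v\in\Gamma(\Delta_0)$, it follows from (\ref{eq:g1}). To treat second derivatives we work on $\mathcal U$ again. Lemma \ref{le:H} gives $(Q+\Xi_3)\cap Q^+=Q$, that is,
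$$\Delta_0=\Delta_1+(Q^+)^\perp .$$
If $v\in\Gamma(\Delta_1)$ and $Y\in\Gamma(\Hc)$, then $\pa_Yv\in\Gamma(\Delta_0)$ and $\pa_Y\hat v=\widehat{\pa_Yv}$, so we are back to first derivatives. If $v\in\Gamma((Q^+)^\perp)$ and $Z\in\Gamma(\Delta)$, then $\pa_Zv\in\Gamma(\Delta_0)$ and $\pa_Z\hat v=\widehat{\pa_Zv}$. For $D$ of order at most two, $[\pa_Z,D]$ also has order at most two. Hence (\ref{eq:order2}) gives $\lla\pa_ZD\hat v,\hat u\rra=0$ for all $u\in\Gamma(\Delta)$. Differentiating (\ref{eq:order2}) along $Z$ we now obtain
$$0=\lla D\hat v,\pa_Z\hat u\rra=\lla D\hat v,\widehat{\pa_Zu}+(0,\a(Z,u))\rra=\lla D\hat v,(0,\a(Z,u))\rra .$$
Thus $\Omega\perp\mathcal S$. This proves (\ref{eq:two}), and with it Proposition \ref{prop:lower} and Theorem \ref{thm:counter}.\qed

As a last consequence, the immersions in Theorem \ref{thm:to} can miss the least conformal codimension of a product by any amount.

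\begin{corollary}
Let $M_1$ be as in Theorem \ref{thm:counter}, let $p_1=5m+4+\lfloor m/2\rfloor$ and let $M_2=\Sf^m\times\R^{p_1}$. Then $M_1\times M_2$ has an isometric immersion with codimension $5m+4$, whereas every conformal immersion of an open subset that is adapted to the net of these two factors has codimension $p\ge p_1-1$.
\end{corollary}
\proof For the first assertion take $f\times\mbox{id}$. For the second apply Theorem \ref{thm:to} on an open product subset. Unless the immersion is of type (ii) with $M_1$ as the hyperbolic factor, it yields a local isometric immersion of $M_1$ into Euclidean space with codimension at most $p+1$, so $p_1\le p+1$. In the remaining case, $M_2$ is locally immersed in a sphere with codimension at most $p$. Its second fundamental form in the surrounding Euclidean space, restricted to the directions of $\R^{p_1}$, is flat and has no nullity. Lemma \ref{le:reg} again gives $p_1\le p+1$.\qed

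\begin{remark}{\em The smallest codimension in Theorem \ref{thm:counter} is nine. We do not know the smallest codimension in which Moore's conjecture fails. By Corollary \ref{cor:moore}, a counterexample must satisfy $p_1+p_2\ge\rho+2$ on an open subset.}
\end{remark}

\begin{thebibliography}{BDT}

\bibitem[{\bf BDT}]{bdt} BARBOSA, J. L.; DAJCZER, M.; TOJEIRO, R.: Isometric immersions of Riemannian products revisited, {\it Comment. Math. Helv.} {\bf 69} (1994), 281--290.

\bibitem[{\bf CW}]{cw} CARTER, S.; WEST, A.: Partial tubes about immersed manifolds, {\it Geom. Dedicata} {\bf 54} (1995), 145--169.

\bibitem[{\bf CT}]{ct} CHION, S.; TOJEIRO, R.: Ribaucour partial tubes and hypersurfaces of Enneper type, arXiv:2105.13842.

\bibitem[{\bf DF}]{df} DAJCZER, M.; FLORIT, L.: A class of austere submanifolds, {\it Illinois J. Math.} {\bf 45} (2001), 735--755.

\bibitem[{\bf DT$_1$}]{dt2} DAJCZER, M.; TOJEIRO, R.: Isometric immersions in codimension two of warped products into space forms, {\it Illinois J. Math.} {\bf 48} (2004), 711--746.

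\bibitem[{\bf DV}]{dv} DAJCZER, M.; VLACHOS, T.: Isometric immersions of warped products, {\it Proc. Amer. Math. Soc.} {\bf 141} (2013), 1795--1803.

\bibitem[{\bf GM}]{gm} GUIMAR\~AES, F.; MENDON\c CA, B.: Conformal immersion of Riemannian products in low codimension, arXiv:1811.05570.

\bibitem[{\bf Ma}]{ma} MATSUMOTO, M.: Local imbedding of Riemann spaces, {\it Mem. Coll. Sci. Univ. Kyoto Ser. A Math.} {\bf 28} (1953), no. 2.

\bibitem[{\bf Mo$_1$}]{mo1} MOORE, J. D.: Isometric immersions of Riemannian products, {\it J. Diff. Geom.} {\bf 5} (1971), 159--168.

\bibitem[{\bf Mo$_2$}]{mo2} MOORE, J. D.: Reducibility of isometric immersions, {\it Proc. Amer. Math. Soc.} {\bf 34} (1972), 229--232.

\bibitem[{\bf Mo$_3$}]{mo3} MOORE, J. D.: Submanifolds of constant positive curvature I, {\it Duke Math. J.} {\bf 44} (1977), 449--484.

\bibitem[{\bf To$_1$}]{to1} TOJEIRO, R.: Isothermic submanifolds of Euclidean space, {\it J. Reine Angew. Math.} {\bf 598} (2006), 1--24; arXiv:math/0401020.

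\bibitem[{\bf To$_2$}]{to2} TOJEIRO, R.: Conformal immersions of warped products, {\it Geom. Dedicata} {\bf 128} (2007), 17--31.

\bibitem[{\bf To$_3$}]{to3} TOJEIRO, R.: A decomposition theorem for immersions of product manifolds, arXiv:1306.3278.

\bibitem[{\bf Vi}]{vi} VILMS, J.: On curvature operators of bounded rank, {\it Pacific J. Math.} {\bf 87} (1980), no. 2.

\end{thebibliography}
\end{document}
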